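\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym}

\title{The vector-valued Hausdorff-Young inequality \\
on compact groups via finite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\fin}{\hspace*{\fill} $\Box$ \vskip0.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\widehat{G}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\pt}{\otimes^{\wedge}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\maketitle

\section*{Introduction}

Let $1 \le p \le 2$ and $1/p + 1/p' = 1$. According to the
Hausdorff-Young inequality, the Fourier transform of a function in
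$L^p(\R)$ lies in $L^{p'}(\R)$. Kunze \cite{Ku} extended this to
unimodular groups. For a compact group $G$ and $p > 1$ his
estimate reads
$$\Big( \sum_{\pi \in \G} d_{\pi}
\|\widehat{f}(\pi)\|_{S_{d_{\pi}}^{p'}}^{p'} \Big)^{1/p'} \le
\|f\|_{L^p(G)}.$$
For vector-valued functions such an estimate may fail, and on
abelian groups this led Peetre \cite{Pe} and Milman \cite{M} to
the Fourier type of a Banach space. Garc\'{\i}a-Cuerva and Parcet
\cite{GP1} carried the notion over to compact groups and operator
spaces $E$. Their type constant $\Co_p^1(E,G)$ and cotype constant
$\Co_{p'}^2(E,G)$ are the completely bounded norms, from $L^p$ to
$L^{p'}$, of the $E$-valued Fourier transform and of its inverse.
The result singled out in their introduction, Theorems 6.5 and 6.8
of \cite{GP1}, is that
$$\begin{array}{rcccl}
\Co_p^1(L_E^r(\Omega),G) & = & \Co_p^1(S^r(E),G) & = &
\Co_p^1(E,G), \\[3pt]
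\Co_{p'}^2(L_E^r(\Omega),G) & = & \Co_{p'}^2(S^r(E),G) & = &
\Co_{p'}^2(E,G)
\end{array}$$
whenever $p \le r \le p'$ and the measure on $\Omega$ is regular
or $\sigma$-finite. We give a short proof of these identities,
valid for an arbitrary measure. The duality theorem and the $cb$
distance estimates, Theorems 5.5 and 5.8 of \cite{GP1}, come out
along the way.

The original proof rests on completely contractive Minkowski
inequalities for several kinds of iterated spaces: two Lebesgue
spaces, two Schatten classes, one of each, and spaces over $\G$.
Regular measures require one more version, derived from a result
of Andersson \cite{A}. The interpolation argument outlined for
these inequalities needs additional assumptions, and Remark 6.2 of
\cite{GP1} refers to Parcet's thesis for a full proof. The cases
$r = p$ and $r = p'$ are then treated separately and interpolated.
The case $p = 1$ goes through tensor product descriptions of the
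$L^1$ spaces over $G$ and $\G$.

We begin instead by removing the group and the measures. Each of
the two constants is a supremum of $cb$ norms of maps $T \otimes
I_E: S_n^p(E) \to S_m^{p'}(E)$, where $T$ runs over a family of
maps between finite matrices which does not depend on $E$.
Moreover, the identity maps of $L_E^r(\Omega)$ and $S^r(E)$ factor
approximately through the spaces $S_k^r(E)$ when $r < \infty$. So
type and cotype, for Lebesgue spaces and for Schatten classes,
become one statement about one map $T$. That statement needs a
single Minkowski inequality, for finite matrices, and we prove it
in full. We use no product measures, no interpolation or duality
of Bochner spaces and no interpolation between $r = p$ and $r =
p'$. Nothing proved in \cite{GP1} is assumed.

The simplification lies in this reduction; the individual tools
are known. Lemma \ref{Flip} is due to Pisier
\cite[Corollary 1.10]{P2} for scalar coefficients, and it is part
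2 of \cite[Theorem 6.1]{GP1}. The idea of interpolating from
extreme exponents comes from those sources, although we replace
the appeal to \cite[Theorem 8.1.10]{ER} by a direct check. Moving
a variable out of the way by Minkowski's inequality is a classical
device, see Beckner \cite{B}. Devetak, Junge, King and Ruskai
\cite{DJKR} used it for $cb$ norms between matrix $L^p$ spaces,
and their argument is the closest to Proposition \ref{Matrix}.
Approximation by finite-dimensional pieces is standard in
\cite{P2}, and finite subsets of the dual object are used in
\cite{GP2}. We have not consulted Parcet's thesis.

Section \ref{S1} collects the background and proves the result for
matrices. Sections \ref{S2} and \ref{S3} contain the reduction.
Duality is treated in section \ref{S4}, and the main theorem,
which does not depend on it, in section \ref{S5}.

\section{Operator spaces and finite Schatten classes} \label{S1}

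We follow the conventions of \cite{ER} and \cite{P2}. Convergence
in $M_a(E)$ is entrywise, so a bound on $cb$ norms passes to
pointwise limits. Three constructions will be needed.

\begin{itemize}
\item[(a)] \textbf{Projective tensor product}. The operator space
tensor product $\pt$ is commutative and associative. The $cb$ norm
of $u: X \pt Y \to Z$ is the least $c$ such that
$$\|u(x \otimes y)\|_{M_{ab}(Z)} \le c \, \|x\|_{M_a(X)}
\|y\|_{M_b(Y)}$$
for all $a,b,x,y$. Here $x \otimes y = (x_{ij} \otimes y_{kl})$
and $u$ acts on each entry. In particular $\|x \otimes
y\|_{M_{ab}(X \pt Y)} \le \|x\| \, \|y\|$. See
\cite[Section 7.1]{ER}.

\item[(b)] \textbf{Complex interpolation}. By definition
\cite{P1}, $M_a([X_0,X_1]_{\theta})$ is the space
$[M_a(X_0),M_a(X_1)]_{\theta}$. Hence complete contractions
interpolate.

\item[(c)] \textbf{Schatten classes}. Let $S_n^1$ be the dual of
$M_n$ for the pairing $\langle x,y \rangle = \sum_{i,j} x_{ij}
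y_{ij}$. One sets $S_n^{\infty}(E) = M_n(E)$, $S_n^1(E) = S_n^1
\pt E$ and $S_n^p(E) = [S_n^{\infty}(E),S_n^1(E)]_{1/p}$. All of
these are the vector space $M_n \otimes E$ with the topology of
entrywise convergence. The space $S^p(E)$ is the closure of the
union of its upper left corners $S_n^p(E)$, and the compressions
onto these corners are completely contractive.
\end{itemize}

The following facts are taken from Chapter 1 of \cite{P2}. Here
and below, $\ell^p$ sums are read as suprema when $p = \infty$.

\begin{The}[Pisier] \label{Pisier}
Let $1 \le p, p_0, p_1 \le \infty$.
\begin{itemize}
\item[$1.$] \textbf{Linear maps}. Given $u: E \to F$, let $u_n =
I \otimes u: S_n^p(E) \to S_n^p(F)$. Then $\|u\|_{cb} = \sup_n
\|u_n\| = \sup_n \|u_n\|_{cb}$.
\item[$2.$] \textbf{Interpolation}. If $\{E_0,E_1\}$ is a
compatible couple, $0 < \theta < 1$ and $1/p = (1-\theta)/p_0 +
\theta/p_1$, then completely isometrically
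$$[S_n^{p_0}(E_0),S_n^{p_1}(E_1)]_{\theta} =
S_n^p([E_0,E_1]_{\theta}).$$
\item[$3.$] \textbf{Blocks}. If $x \in S_n^p(E)$ has diagonal
blocks $x_j \in S_{n_j}^p(E)$, then $(\sum_j \|x_j\|^p)^{1/p} \le
\|x\|$, with equality when $x$ is block diagonal. Conjugation by a
scalar unitary matrix preserves the norm of $S_n^p(E)$.
\item[$4.$] \textbf{Duality}. For the pairing $\sum_{i,j} \langle
x_{ij},y_{ij} \rangle$, we have $S_n^p(E)^{\star} =
S_n^{p'}(E^{\star})$ completely isometrically.
\end{itemize}
\end{The}

\begin{Lem} \label{Flip}
If $1 \le p \le q \le \infty$, the exchange of the two matrix
factors is a complete contraction
$$\sigma: S_n^p(S_k^q(E)) \longrightarrow S_k^q(S_n^p(E)).$$
\end{Lem}

\emph{Proof}. Let $K \subset [0,1]^2$ be the set of points
$(1/p,1/q)$ at which $\sigma$ is completely contractive. Property
2 of Theorem \ref{Pisier}, applied to the outer and to the inner
class on each side, shows that $K$ is convex. So it is enough to
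check the three vertices of the triangle $1/q \le 1/p$.

At $(0,0)$, the map $\sigma$ permutes rows and columns. At
$(1,1)$, it exchanges two factors of $S_n^1 \pt S_k^1 \pt E$. At
$(1,0)$, it goes from $S_n^1 \pt M_k(E)$ to $M_k(S_n^1 \pt E)$.
Take $x \in M_a(S_n^1)$ and $y \in M_b(M_k(E)) = M_{bk}(E)$. Up to
a permutation of rows and columns, $\sigma(x \otimes y)$ is the
element $x \otimes y$ of $M_{abk}(S_n^1 \pt E)$. Its norm is at
most $\|x\| \, \|y\|$, so (a) gives $\|\sigma\|_{cb} \le 1$. \fin

Now fix $1 \le p \le q \le \infty$. For a linear map $T: M_n \to
M_m$ we write
$$\|T\|_E = \|T \otimes I_E\|_{cb(S_n^p(E),S_m^q(E))}.$$
If $v: E \to F$ and $w: F \to E$ are completely bounded, then $T
\otimes wv$ is the product $(I \otimes w)(T \otimes I_F)(I \otimes
v)$. Property 1 therefore gives
\begin{equation} \label{Ideal}
\|T \otimes wv\|_{cb(S_n^p(E),S_m^q(E))} \le \|w\|_{cb} \, \|T\|_F
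\, \|v\|_{cb}.
\end{equation}

\begin{Pro} \label{Matrix}
Let $T: M_n \to M_m$ be linear and let $E$ be an operator space.
\begin{itemize}
\item[$1.$] If $p \le r \le q$ and $k \ge 1$, then
$\|T\|_{S_k^r(E)} \le \|T\|_E$.
\item[$2.$] If $p = 1$, $q = \infty$ and $E \neq 0$, then $\|T\|_E
= \|T\|_{\C}$.
\end{itemize}
\end{Pro}

\emph{Proof}. The map $T \otimes I_{S_k^r(E)}$ is the composition
$$S_n^p(S_k^r(E)) \stackrel{\sigma}{\longrightarrow}
S_k^r(S_n^p(E)) \longrightarrow S_k^r(S_m^q(E))
\stackrel{\sigma}{\longrightarrow} S_m^q(S_k^r(E)).$$
The middle arrow is $I \otimes (T \otimes I_E)$, whose $cb$ norm
is at most $\|T\|_E$ by property 1. The other two are complete
contractions by Lemma \ref{Flip}. This proves the first assertion.

For the second, let $x \in M_a(S_n^1)$ and $y \in M_b(E)$. Then
$T(x)$ is a scalar matrix of order $am$, so $\|T(x) \otimes y\| =
\|T(x)\| \, \|y\| \le \|T\|_{\C} \|x\| \, \|y\|$. By (a), $\|T\|_E
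\le \|T\|_{\C}$. A unit vector of $E$ and a functional norming it
factor $I_{\C}$ through $E$ by complete contractions, so
(\ref{Ideal}) gives the reverse inequality. \fin

\section{Vector-valued Lebesgue spaces} \label{S2}

Let $G$ be a compact group with Haar probability measure $\mu$. We
regard $\G$ as a set of irreducible unitary representations $\pi:
G \to M_{d_{\pi}}$, one from each equivalence class. The space
$\Le_E^p(\G)$ consists of the families $A = (A^{\pi})$, with
$A^{\pi} \in M_{d_{\pi}} \otimes E$, such that
$$\|A\| = \Big( \sum_{\pi \in \G} d_{\pi}
\|A^{\pi}\|_{S_{d_{\pi}}^p(E)}^p \Big)^{1/p} < \infty.$$
For $p = \infty$ the norm is $\sup_{\pi} \|A^{\pi}\|$. Given any
measure space $(\Omega,\nu)$, we denote the Bochner space by
$L_E^p(\Omega)$. Both spaces carry the operator space structures
of \cite[Chapter 2]{P2}.

Let $X^p(E)$ stand for any of $L_E^p(\Omega)$, $\Le_E^p(\G)$,
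$S^p(E)$ and $S_n^p(E)$, and put $X^p = X^p(\C)$. The Fubini
theorems of \cite[Chapters 1 and 2]{P2} say that
$$S_k^p(X^p(E)) = X^p(S_k^p(E)) \quad \mbox{isometrically}.$$
We call an element of $X^p(E)$ \emph{elementary} if it is,
according to the case, an integrable simple function, a finitely
supported family or a finite matrix. Elementary elements are dense
when $p < \infty$.

\begin{Lem} \label{Factor}
Let $1 \le p \le \infty$. There are nets of complete contractions
$$X^p(E) \stackrel{Q_{\alpha}}{\longrightarrow}
S_{n(\alpha)}^p(E) \stackrel{J_{\alpha}}{\longrightarrow}
X^p(E),$$
given by formulas independent of $E$, such that $P_{\alpha} =
J_{\alpha} Q_{\alpha}$ tends pointwise to the identity on the
closure of the elementary elements.
\end{Lem}

\emph{Proof}. For Schatten classes, take the compressions onto the
corners and the inclusions. For $L_E^p(\Omega)$, let $\alpha =
\{\Omega_1, \ldots, \Omega_n\}$ be a family of disjoint sets with
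$0 < \nu_i = \nu(\Omega_i) < \infty$. These families are directed
if we let $\alpha \le \alpha'$ mean that each set of $\alpha$ is a
union of sets of $\alpha'$, up to a null set. Put
$$Q_{\alpha} f = \diag_i \Big( \nu_i^{1/p - 1} \int_{\Omega_i} f
\, d\nu \Big), \qquad J_{\alpha} x = \sum_{i=1}^n \nu_i^{-1/p}
x_{ii} \, 1_{\Omega_i}.$$
For $\Le_E^p(\G)$, let $\alpha$ run over the finite subsets of
$\G$ and let $n(\alpha) = \sum_{\pi \in \alpha} d_{\pi}$. Write
$x_{\pi}$ for the diagonal block of $x$ which corresponds to $\pi
\in \alpha$, and $x_{\pi} = 0$ for $\pi \notin \alpha$. Put
$$Q_{\alpha} A = \diag_{\pi \in \alpha} \big( d_{\pi}^{1/p}
A^{\pi} \big), \qquad (J_{\alpha} x)^{\pi} = d_{\pi}^{-1/p}
x_{\pi}.$$

These four maps are contractions by property 3 of Theorem
\ref{Pisier}, together with H\"older's inequality for the first
one. By Fubini, tensoring any of them with the identity of $S_k^p$
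yields the same map with $S_k^p(E)$ in place of $E$. So they are
complete contractions by property 1. Finally, each elementary
element is fixed by $P_{\alpha}$ for all large $\alpha$, and
$\|P_{\alpha}\| \le 1$. \fin

\section{Fourier type and cotype} \label{S3}

From now on $1 \le p \le 2$, and $\|T\|_E$ refers to the exponents
$p$ and $q = p'$. By Kunze's theorem \cite{Ku}, the formulas
$$\Fo f(\pi) = \int_G f(g) \pi(g)^{\star} \, d\mu(g), \qquad
\Fo^{-1} A(g) = \sum_{\pi \in \G} d_{\pi} \tr(A^{\pi} \pi(g))$$
define contractions $\Fo: L^p(G) \to \Le^{p'}(\G)$ and $\Fo^{-1}:
\Le^p(\G) \to L^{p'}(G)$.

\begin{Def}[\cite{GP1}] \label{Constants}
{\upshape Let $\Co_p^1(E,G)$ be the $cb$ norm of $\Fo \otimes
I_E$, as a map from the dense subspace $L^p(G) \otimes E$ of
$L_E^p(G)$ into $\Le_E^{p'}(\G)$. Let $\Co_{p'}^2(E,G)$ be the
$cb$ norm of $\Fo^{-1} \otimes I_E$, as a map from the dense
subspace $\Le^p(\G) \otimes E$ of $\Le_E^p(\G)$ into
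$L_E^{p'}(G)$. The space $E$ has \textbf{Fourier type} $p$ if the
first constant is finite, and \textbf{Fourier cotype} $p'$ if the
second is.}
\end{Def}

We handle both notions together. Let $U: X^p \to Y^{p'}$ be either
$\Fo$ or $\Fo^{-1}$, and let $\Co(E) \in [0,\infty]$ be the
corresponding constant. Use the index $\alpha$ for the maps of
Lemma \ref{Factor} on $X^p$, and $\beta$ for those on $Y^{p'}$.
Then
$$T_{\alpha\beta} = Q_{\beta} U J_{\alpha}: M_{n(\alpha)}
\longrightarrow M_{n(\beta)}$$
is a map between scalar matrices.

\begin{Pro} \label{Reduction}
For every operator space $E$ we have
$$\Co(E) = \sup_{\alpha,\beta} \|T_{\alpha\beta}\|_E.$$
\end{Pro}

\emph{Proof}. Call the supremum $c$. Since $J_{\alpha}$ and
$Q_{\beta}$ are complete contractions on the $E$-valued spaces, $c
\le \Co(E)$. For the same reason, the map $P_{\beta} U P_{\alpha}
= J_{\beta} T_{\alpha\beta} Q_{\alpha}$ has $cb$ norm at most $c$
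after tensoring with $I_E$. It remains to see that these maps tend
pointwise to $U \otimes I_E$ on $X^p \otimes E$. By linearity it
suffices to consider a scalar $f \in X^p$, for which
$$\|Uf - P_{\beta} U P_{\alpha} f\| \le \|Uf - P_{\beta} Uf\| +
\|f - P_{\alpha} f\|.$$
By Lemma \ref{Factor} both terms tend to $0$, provided that $Uf$
is a limit of elementary elements. This is automatic if $p' <
\infty$. It also holds if $p' = \infty$, because simple functions
are dense in $L^{\infty}(G)$ and trigonometric polynomials are
dense in $L^1(G)$. \fin

\section{Duality and the $cb$ distance} \label{S4}

Another choice of representatives in $\G$ conjugates each
$A^{\pi}$ by a unitary matrix. This is an isometry of
$\Le_E^s(\G)$ for all $s$ and $E$, hence a complete isometry by
Fubini and property 1 of Theorem \ref{Pisier}. So the constants of
Definition \ref{Constants} do not depend on that choice.

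\begin{The} \label{Duality}
For every operator space $E$ and $1 \le p \le 2$,
$$\Co_p^1(E,G) = \Co_{p'}^2(E^{\star},G) \quad \mbox{and} \quad
\Co_{p'}^2(E,G) = \Co_p^1(E^{\star},G).$$
\end{The}

\emph{Proof}. Take disjoint sets $G_1, \ldots, G_n \subset G$ of
positive measure and a finite set $\Lambda \subset \G$, and put
$$c_{i\pi} = d_{\pi}^{1/p'} \mu(G_i)^{-1/p} \int_{G_i} \pi(g) \,
d\mu(g).$$
The maps which Proposition \ref{Reduction} attaches to $\Fo$ and
to $\Fo^{-1}$ are, respectively,
$$T(x) = \diag_{\pi \in \Lambda} \Big( \sum_{i=1}^n x_{ii} \,
c_{i\pi}^{\star} \Big), \qquad R(y) = \diag_i \Big( \sum_{\pi \in
\Lambda} \tr(y_{\pi} c_{i\pi}) \Big).$$
Since $\langle c_{i\pi}^{\star}, y_{\pi} \rangle = \tr(y_{\pi}
\overline{c_{i\pi}})$, the transpose $T^t$ is the map $R$ formed
with the conjugate representations $\overline{\pi}$. As $\pi$ runs
over $\G$, these are again a full set of representatives. Hence,
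for every operator space $F$,
$$\Co_p^1(F,G) = \sup_T \|T\|_F, \qquad \Co_{p'}^2(F,G) = \sup_T
\|T^t\|_F.$$
A map and its adjoint have equal $cb$ norms
\cite[Proposition 3.2.2]{ER}. So property 4 of Theorem
\ref{Pisier} gives $\|T\|_E = \|T^t\|_{E^{\star}}$ and $\|T^t\|_E
= \|T\|_{E^{\star}}$, and we take suprema. \fin

Let $d_{cb}(E,F)$ be the infimum of $\|v\|_{cb} \|v^{-1}\|_{cb}$
over the complete isomorphisms $v: E \to F$.

\begin{Cor}
For completely isomorphic $E$ and $F$, both constants satisfy
$\Co(E) \le d_{cb}(E,F) \, \Co(F)$. For completely isomorphic
$E^{\star}$ and $F$,
$$\Co_p^1(E,G) \le d_{cb}(E^{\star},F) \, \Co_{p'}^2(F,G), \quad
\Co_{p'}^2(E,G) \le d_{cb}(E^{\star},F) \, \Co_p^1(F,G).$$
\end{Cor}

\emph{Proof}. Take $w = v^{-1}$ in (\ref{Ideal}) and use
Proposition \ref{Reduction}. For the last two estimates, apply
this to $E^{\star}$ and use Theorem \ref{Duality}. \fin

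\section{The main examples} \label{S5}

\begin{The} \label{Main}
Let $G$ be a compact group, $E$ an operator space, $1 \le p \le 2$
and $p \le r \le p'$. Let $Z$ be either $S^r(E)$ or
$L_E^r(\Omega)$, where $(\Omega,\nu)$ is any measure space with
$L^r(\Omega) \neq 0$. Then
$$\Co_p^1(Z,G) = \Co_p^1(E,G) \quad \mbox{and} \quad
\Co_{p'}^2(Z,G) = \Co_{p'}^2(E,G).$$
In particular, $Z$ has Fourier type $p$ exactly when $E$ does, and
the same is true of Fourier cotype $p'$.
\end{The}

\emph{Proof}. We may assume $E \neq 0$. By Proposition
\ref{Reduction} it is enough to show that $\|T\|_Z = \|T\|_E$ for
every linear map $T: M_n \to M_m$. If $p = 1$, both sides equal
$\|T\|_{\C}$ by part 2 of Proposition \ref{Matrix}.

Let $p > 1$, so that $r < \infty$. Let $Q_{\gamma}: Z \to
S_{n(\gamma)}^r(E)$ and $J_{\gamma}$ be the maps of Lemma
\ref{Factor} for $Z$. By (\ref{Ideal}) and part 1 of Proposition
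\ref{Matrix},
$$\|T \otimes J_{\gamma} Q_{\gamma}\|_{cb} \le
\|T\|_{S_{n(\gamma)}^r(E)} \le \|T\|_E.$$
Since $J_{\gamma} Q_{\gamma} \to I_Z$ pointwise, $\|T\|_Z \le
\|T\|_E$. Conversely, choose $\gamma$ with $n(\gamma) = 1$, that
is, the first corner or a single set of finite positive measure.
Then $Q_{\gamma} J_{\gamma} = I_E$, and (\ref{Ideal}) gives
$\|T\|_E \le \|T\|_Z$. \fin

\begin{Rem}
{\upshape For $p > 1$, the proof uses nothing about the Fourier
transform except that it is bounded on the scalar spaces. Let $1
\le p \le r \le q < \infty$, and let $U: X^p \to Y^q$ be any
bounded operator between two of the spaces of section \ref{S2}.
The same argument shows that $U \otimes I_Z$ and $U \otimes I_E$
have the same $cb$ norm. For $1 < p \le 2$ this covers the Fourier
transform on locally compact abelian groups, as well as the
uniformly bounded quantized orthonormal systems of \cite{GP2}.}
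\end{Rem}

\end{document}
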